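\documentclass[preprint,aps,prd,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\renewcommand{\theequation}{\arabic{section}.\arabic{equation}}
\newcommand{\p}{\partial}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\HH}{\mathbb H}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\nil}{\mathfrak n}

\begin{document}

\title{A complete set of constants of motion\\ for the two polarization Gowdy model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The vacuum Einstein equations for the Gowdy $T^3$ cosmologies with both polarizations are studied. By integrating a linear ordinary differential equation on a single time slice, we associate to the Cauchy data two smooth loops in the hyperbolic plane, and show that they are conserved. Together with the $SL(2,\RR)$ Noether charge, and one further number when that charge is resonant, the loops determine the solution. We also find all relations among these constants of motion: apart from a normalization in the resonant case, there are just three real conditions. The resulting bijection covers all smooth solutions of the evolution equations, with no assumption of smallness, analyticity or genericity. Finally, we extract infinitely many independent charges in involution. Their generating function equals $\cos\pi v_\infty$, where $v_\infty$ is the asymptotic velocity at the singularity.
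\end{abstract}

\maketitle

\section{Introduction}

A non-linear field theory may have infinitely many conserved quantities and still be far from solved. These quantities describe the space of solutions only if they distinguish any two solutions, and if one knows which values they can take. Of course, the Cauchy data at a reference time do this tautologically. What one wants are functionals of the data at an arbitrary time $t$, possibly depending explicitly on $t$, which can be evaluated without solving the evolution equations. We consider this problem for the Gowdy $T^3$ cosmologies \cite{gow}. With one polarization the evolution equation is linear, and the mode amplitudes provide the answer \cite{berger,torre}. Our concern is the non-linear, two polarization case.

The Einstein equations with two commuting Killing fields admit a linear system \cite{bz,maison,bm}, which has been very effective when space is not compact. For cylindrical waves, Korotkin and Samtleben \cite{ks} found non-local charges that parametrize the solutions, together with their Poisson algebra. They also treated non-compact cosmologies that are regular at $t=0$. Local and characteristic initial value problems have been reduced to Riemann--Hilbert problems or to linear integral equations \cite{he,alek,lm}. On a circle there is an obstruction: the linear system depends explicitly on the spatial coordinate, and going once around shifts the spectral parameter. The usual argument for conservation of the trace of the monodromy therefore fails \cite{hlt,nj}.

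Charges for the $T^3$ model were proposed in \cite{ms,vh,ah}. Ashtekar and Husain \cite{ah} obtained six of them from a generalized chiral model and generated a tower by Poisson brackets. They left open whether the tower is independent and whether a complete set exists. Recently, Niedermaier and Sedighi Jafari \cite{nj} renormalized the transition matrix on a half line and obtained one-parameter families of Dirac observables. These are labelled by a non-real spectral parameter, need no gauge fixing, and are regular at the big bang. To our knowledge, none of these families has been shown to determine the solution, nor has its range been identified.

This paper has three aims: i) to construct constants of motion which separate \emph{all} smooth solutions; ii) to determine their range exactly and to reconstruct the solution from them; and iii) to obtain from them an infinite independent family in involution, with a direct space-time meaning.

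The main idea is to take the spectral parameter $w$ real. Inside the future light cone of the point $\theta=w$ of the singularity, the linear system is then unitary. Solutions normalized far to the left and far to the right each define a Hermitian form which is constant in the cone. These two forms, $M_-(w)$ and $M_+(w)$, are our charges. They are relatives of the monodromy matrix of \cite{bm,ks}. The use of a renormalized half-line limit is shared with \cite{nj}, and that of a factorization problem on a moving slit goes back to Hauser and Ernst \cite{he}. The comparison of the two normalizations follows Birkhoff's theory of difference equations \cite{birk}.

Sec.~II collects the field equations, the linear system and two facts about factorization. Sec.~III constructs the charges. Sec.~IV proves the main theorem, that they give a bijection onto an explicit set, and then incorporates the global constraint. Sec.~V treats the commuting family.

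\section{Preliminaries: Reduced equations and linear system}

The material in this section is standard. We record it in the form needed later.

\subsection{Gowdy model}

In the Gowdy gauge the metric is
\begin{equation}
ds^2=e^{2A}(-dt^2+d\theta^2)+t\,g_{ab}\,dy^ady^b ,\qquad t>0 .
\end{equation}
Here $g(t,\theta)$ is $2\pi$-periodic in $\theta$. It takes values in the hyperbolic plane $\HH$ of real, symmetric, positive $2\times2$ matrices of unit determinant. The usual coordinates $P,Q$ on $\HH$ are given by
\begin{equation}
g=VV^T,\qquad V=\begin{pmatrix}e^{P/2}&0\\ Qe^{P/2}&e^{-P/2}\end{pmatrix}.
\label{V}
\end{equation}
With $j=\frac12\,dg\,g^{-1}$, the evolution equations are
\begin{equation}
\p_t(tj_t)-\p_\theta(tj_\theta)=0 .
\label{eom}
\end{equation}
Let $\mathcal S$ be the set of smooth periodic solutions on $t>0$. Smooth Cauchy data at any time determine a unique element of $\mathcal S$ \cite{mon}. Writing $\langle\cdot\rangle$ for the average over a period, we have the conserved Noether charge
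\begin{equation}
J=\langle tj_t\rangle\in sl(2,\RR).
\label{J}
\end{equation}
The function $A$ is found by quadrature, up to a constant. It is periodic if and only if the global constraint
\begin{equation}
\langle t\,\tr(j_tj_\theta)\rangle=0
\label{glob}
\end{equation}
holds. This constraint generates rigid rotations of the circle. As in \cite{ah}, we first study (\ref{eom}) and impose (\ref{glob}) afterwards.

\subsection{Linear system}

From now on $\theta$ ranges over $\RR$. For $w\in\CC$ put
\begin{equation}
x=w-\theta,\qquad S=\sqrt{x^2-t^2},
\end{equation}
where $S$ is holomorphic for $x\notin[-t,t]$ and $S\sim x$ at infinity. \emph{Values at real $w$ are always limits from $\im w>0$.} The linear system \cite{bz,maison,bm} is $dF=FL$ at fixed $w$, where
\begin{equation}
L_\theta=\Big(\frac xS-1\Big)j_\theta+\frac tS\,j_t,\qquad
L_t=\Big(\frac xS-1\Big)j_t+\frac tS\,j_\theta .
\label{L}
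\end{equation}
The identities $\p_tj_\theta-\p_\theta j_t=2[j_t,j_\theta]$, $\p_t(x/S)=\p_\theta(t/S)$ and $\p_t(t/S)-\p_\theta(x/S)=1/S$ give
\begin{equation}
\p_tL_\theta-\p_\theta L_t+[L_t,L_\theta]=S^{-1}\big[\p_t(tj_t)-\p_\theta(tj_\theta)\big].
\label{flat}
\end{equation}
Thus $L$ is flat precisely when (\ref{eom}) holds.

Call a function \emph{real} if $f(\bar w)=\overline{f(w)}$, and \emph{shift invariant} if it is unchanged under $(\theta,w)\to(\theta+2\pi,w+2\pi)$. The connection $L$ is traceless, real and shift invariant. For large $|x|$ we have $L_t=O(1/x)$ and
\begin{equation}
L_\theta=\sum_{m\ge1}\ell_m\,x^{-m},\qquad \ell_1=tj_t ,
\end{equation}
with coefficients periodic in $\theta$.

At fixed $t$, let $U(\theta_0,\theta;w)$ be the path-ordered exponential defined by $\p_\theta U=UL_\theta$ and $U(\theta_0,\theta_0;w)=1$. The bound $|S|^{-1}\le|(\re x)^2-t^2|^{-1/2}$ is locally integrable. Hence $L_\theta$, as an element of $L^1_{\rm loc}(d\theta)$, is continuous on $\im w\ge0$. So $U$ is defined and continuous on $\im w\ge0$, even when the path crosses the branch points.

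\subsection{Factorization on the disc}

Let $D$ be the closed unit disc. We need two facts.

(a) \emph{A continuous map $Y:D\to SL(2,\CC)$ which is holomorphic inside and unitary on $\p D$ is constant.}

Indeed, $\|Y\|\le1$ by the maximum principle, and $\det Y=1$ then makes $Y$ unitary everywhere. So $Y^{-1}=Y^\dagger$ is both holomorphic and anti-holomorphic.

(b) \emph{Let $\alpha$ be a smooth $sl(2,\CC)$-valued $(0,1)$-form on $D$. Let $H$ be a smooth, positive, Hermitian matrix function of unit determinant on $\p D$. Then there is a smooth $X:D\to SL(2,\CC)$ with}
\begin{equation}
\bar\p X+\alpha X=0\ \ \text{on } D,\qquad XX^\dagger=H\ \ \text{on }\p D .
\label{dbar}
\end{equation}
\emph{It is unique up to a constant right factor in $SU(2)$. If $\alpha$ and $H$ depend smoothly on finitely many parameters, $X$ can locally be chosen to do so too.}

This is the Dirichlet problem for flat Hermitian metrics \cite{don}; here is a short derivation. Uniqueness follows from (a). For $\alpha=0$ we use Theorem 8.1.1 of \cite{ps}: a smooth loop in $GL(n,\CC)$ factors, with smooth dependence on the loop, as a based unitary loop times a loop that extends holomorphically and invertibly to $D$. Writing $H^{-1/2}=uh^{-1}$ in this way gives $H=hh^\dagger$. The function $\det h$ has no zeros and has unit modulus on $\p D$, so it is a constant phase, which we remove.

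For general $\alpha$, extend it to $\CC$ with compact support. The operator $\bar\p+\alpha$ defines a holomorphic bundle on $\CC$, and such bundles are trivial \cite{forster}. So at a given parameter value, where $\alpha=\alpha_0$, the first equation has an invertible solution $X_0$. At nearby values put $X_1=X_0X'$. Then $X'$ must satisfy the same equation with the small, compactly supported coefficient $X_0^{-1}(\alpha-\alpha_0)X_0$. The Neumann series of the Cauchy transform gives a solution near $1$, smooth in all variables by elliptic regularity. Since $\det X_1$ is holomorphic and has no zeros, we may divide $X_1$ by its square root. Finally, set $X=X_1h$, where $hh^\dagger=X_1^{-1}H(X_1^\dagger)^{-1}$. This proves (b).

We regard periodic functions of $w$ on $\im w\ge0$ as functions of $q=e^{iw}\in D$. By (b), a smooth loop $M:\RR/2\pi\mathbb Z\to\HH$ can be written as $M=hh^\dagger$, with $h$ holomorphic in $q$ and $\det h=1$. Its Szeg\H o mean
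\begin{equation}
\Sigma[M]=h\,h^\dagger\big|_{q=0}
\label{szego}
\end{equation}
does not depend on the choice of $h$. It is a positive Hermitian matrix of unit determinant. For diagonal loops it equals $\exp\langle\log M\rangle$.

\section{Constants of motion}

Since $L_\theta$ decays only like $1/x$, the matrix $U$ in general has no limit as $\theta_0\to\mp\infty$. In Sec.~III.A we find the divergent factor, and in Sec.~III.B we remove it. Both steps use only the Cauchy data at one time. Sec.~III.C shows that the result is compatible with time evolution, and Sec.~III.D defines the charges.

\subsection{Asymptotic form}

For $J\in sl(2,\RR)$, the eigenvalues of $\ad J$ on $2\times2$ matrices are $0,0,\pm\sqrt{-4\det J}$. Call $J$ \emph{resonant} if $k=\sqrt{-4\det J}$ is a positive integer. In that case $\ad J$ is diagonalizable, and
\begin{equation}
\nil=\{\nu\in sl(2,\RR):[J,\nu]=-k\nu\}
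\end{equation}
is a line of nilpotent matrices. If $J$ is not resonant, set $\nil=0$ and omit all terms involving $k$ below. In either case, $m+\ad J$ is invertible for every positive integer $m\neq k$.

A \emph{label} is a pair $(J,N)$ with $N\in\nil$. Using principal branches, we associate to it
\begin{equation}
E_-(x)=x^{-N}x^{-J},\qquad E_+(x)=(-x)^{-(-1)^kN}(-x)^{-J},\qquad T_\infty=e^{-i\pi N}e^{-i\pi J}.
\label{E}
\end{equation}
Since $x^JNx^{-J}=x^{-k}N$, both $E_\mp$ satisfy
\begin{equation}
\frac{dE}{dx}=-EB,\qquad B=\frac Jx+\frac N{x^{k+1}} .
\label{B}
\end{equation}
Comparing them at $x=-1+i0$ gives
\begin{equation}
E_-=T_\infty E_+\qquad(\im x>0).
\label{ET}
\end{equation}
For $|x|\ge1$, the $E_\mp$ and their inverses are $O(|x|^p)$, with $p=1+|\det J|^{1/2}$.

Now let $J$ be the Noether charge (\ref{J}). We look for a formal solution $F=E_\mp G$ of $\p_\theta F=FL_\theta$, where $G=\sum_{m\ge0}a_m(\theta)x^{-m}$ has periodic coefficients and $a_0=1$. The equation is $\p_\theta G+BG=GL_\theta$. With $a_m=0$ for $m<0$, its term of order $x^{-m}$ reads
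\begin{equation}
a_m'=\sum_{l=1}^m a_{m-l}\,\ell_l-(J+m-1)\,a_{m-1}-Na_{m-k-1}.
\label{rec}
\end{equation}
This fixes $a_m-\langle a_m\rangle$, provided the right side has zero average. For $m=1$ it does, by (\ref{J}). At order $m+1$ the condition is
\begin{equation}
(m+\ad J)\langle a_m\rangle+N\langle a_{m-k}\rangle
=\big\langle(a_m-\langle a_m\rangle)\,\ell_1\big\rangle+\sum_{l=2}^{m+1}\langle a_{m+1-l}\,\ell_l\rangle .
\label{avg}
\end{equation}
For $m\ne k$ this determines $\langle a_m\rangle$. For $m=k$ the left side is $(k+\ad J)\langle a_k\rangle+N$. As $\nil$ is complementary to the range of $k+\ad J$, the equation determines $N$, and it determines $\langle a_k\rangle$ up to an element of $\nil$, which we choose arbitrarily.

Thus $N$ and the real matrices $a_m$ are obtained from the Cauchy data by quadratures. From now on $G(\theta,x)$ denotes the series truncated at an order $K\ge4p+1$.

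\subsection{Normalized solutions}

Let $\Omega_-=\CC\setminus(-\infty,\theta+t]$ and $\Omega_+=\CC\setminus[\theta-t,\infty)$. A \emph{Jost pair} at time $t$, with a given label, is a pair of $SL(2,\CC)$-valued functions $F_\mp(\theta;w)$ with the following properties.
\begin{itemize}
\item[(J1)] $F_\mp$ solves $\p_\theta F=FL_\theta$, is holomorphic for $w\in\Omega_\mp$, and is real and shift invariant.
\item[(J2)] At fixed $\theta$, $F_\mp=E_\mp(x)\,(1+O(1/x))$ as $x\to\infty$ in $|\arg(\pm x)|\le3\pi/4$.
\item[(J3)] The matrix $T(w)=F_-F_+^{-1}$, which by (J1) is periodic and independent of $\theta$, tends uniformly to $T_\infty$ as $\im w\to+\infty$.
\end{itemize}
We claim that, for the label found above, such a pair is given by
\begin{equation}
F_\mp(\theta;w)=\lim_{\theta_0\to\mp\infty}E_\mp(w-\theta_0)\,G(\theta_0,w-\theta_0)\,U(\theta_0,\theta;w).
\label{jost}
\end{equation}

Consider $F_-$, and first let $x$ be large with $|\arg x|\le3\pi/4$. Write the expression under the limit as $Z\,E_-(x)G(\theta,x)$. Then $Z=1$ at $\theta=\theta_0$, and
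\begin{equation}
Z^{-1}\p_\theta Z=E_-\,(GL_\theta-BG-\p_\theta G)\,G^{-1}E_-^{-1}=O(|x|^{2p-K-1}).
\end{equation}
In this sector $|x+r|\ge\cos(3\pi/8)\,(|x|+r)$ for $r\ge0$, so the right side is integrable along $(-\infty,\theta]$. Hence $Z$ converges uniformly to a holomorphic limit $Z_-=1+O(|x|^{2p-K})$. It follows that
\begin{equation}
E_-^{-1}F_-=(E_-^{-1}Z_-E_-)\,G=\big(1+O(|x|^{4p-K})\big)\,G ,
\end{equation}
which is (J2).

For other $w\in\Omega_-$, use $F_-(\theta)=F_-(\theta_1)U(\theta_1,\theta)$ with $\theta_1$ far to the left. Reality, shift invariance and $\det F_-=1$ follow from (\ref{jost}). The same argument applies to $F_+$. Where the two sectors overlap, (\ref{ET}) gives $T=Z_-T_\infty Z_+^{-1}$, which proves (J3).

For any Jost pair, the relation $F_\mp(\theta)=F_\mp(\theta_1)U(\theta_1,\theta)$ shows that $F_\mp$ extends continuously to $\im w\ge0$. So $T$ is continuous in $q\in D$, holomorphic inside, and equal to $T_\infty$ at $q=0$.

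\subsection{Uniqueness and time evolution}

Let $F_\mp$ and $\tilde F_\mp$ be Jost pairs for the same Cauchy data, with labels $(J,N)$ and $(\tilde J,\tilde N)$. The matrices $C_\mp=\tilde F_\mp F_\mp^{-1}$ do not depend on $\theta$. They are entire, because $\Omega_\mp$ exhausts $\CC$ as $\theta\to\mp\infty$. They are also periodic, and by (J2) polynomially bounded on a vertical strip of width $2\pi$. Hence they are real constants, and (J3) gives $\tilde T_\infty C_+=C_-T_\infty$.

By this relation, (\ref{ET}) and reality, the two functions $\tilde E_\mp^{-1}C_\mp E_\mp$ agree off the real axis. They therefore define a single holomorphic function $Y(x)$ on $\CC\setminus\{0\}$. By (J2), $Y=\sum_{m\ge0}Y_mx^{-m}$ with $Y_0=1$. By (\ref{B}), $dY/dx=\tilde BY-YB$. The leading order gives $\tilde J=J$, and the remaining orders give
\begin{equation}
(m+\ad J)\,Y_m=Y_{m-k}N-\tilde NY_{m-k},\qquad m\ge1 .
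\end{equation}
If $J$ is not resonant, then $Y=1$. If it is, then $Y_m=0$ for $0<m<k$, and $(k+\ad J)Y_k=N-\tilde N$. The two sides of this equation lie in complementary subspaces. So $\tilde N=N$, and $\nu=Y_k$ belongs to $\nil$. The recursion then gives $Y=1+\nu x^{-k}$.

Thus \emph{the label is unique, and the Jost pair is unique up to}
\begin{equation}
F_-\to(1+\nu)F_-,\qquad F_+\to\big(1+(-1)^k\nu\big)F_+,\qquad\nu\in\nil .
\label{amb}
\end{equation}
These transformations do preserve (J1)--(J3).

Next take $g\in\mathcal S$ and a Jost pair at time $t_0$. For non-real $w$, the connection $L$ is smooth and flat on $t>0$, so $F_\mp$ extend to solutions of the full system $dF=FL$. The extensions are real and shift invariant, and $T$ is unchanged. Property (J2) persists because $L_t=O(1/x)$.

It remains to check holomorphy at real points of $\Omega_\mp$. If $w>\theta+t$, join $(t,\theta)$ by a straight segment to a point $(t_0,\theta_1)$ with $w>\theta_1+t_0$. Along the segment $L$ is holomorphic near $w$, and hence so is $F_-(t,\theta;\cdot)$. The case of $F_+$ is the same. Therefore \emph{the linear system carries Jost pairs to Jost pairs with the same label.} In particular, $N$ is conserved.

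\subsection{Two conserved loops}

Fix a real $w$. In the cone $|\theta-w|<t$, the connection $L$ has a smooth limit from $\im w>0$, and the boundary values of $F_\mp$ satisfy $dF=FL$. There $S$ is purely imaginary. Since $jg=\frac12dg$ is real and symmetric, (\ref{L}) gives
\begin{equation}
d(FgF^\dagger)=F\,(Lg+dg+gL^\dagger)\,F^\dagger=0 .
\end{equation}
Hence the matrices
\begin{equation}
M_\mp(w)=F_\mp\,g\,F_\mp^\dagger\qquad(|\theta-w|\le t)
\label{M}
\end{equation}
depend on neither $t$ nor $\theta$. They are periodic in $w$ by shift invariance.

On the edge $\theta=w\mp t$ the matrix $F_\mp$ has real entries, by continuity from outside the cone. So $M_\mp(w)\in\HH$. Evaluating there, we obtain a formula that involves only the data at time $t$:
\begin{equation}
\begin{split}
M_\mp(w)&=\lim_{R\to\infty}\Lambda_\mp\;g(t,w\mp t)\;\Lambda_\mp^T,\\
\Lambda_\mp&=E_\mp(\pm R)\,G(w\mp R,\pm R)\,U(w\mp R,w\mp t;w).
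\end{split}
\label{explicit}
\end{equation}
If $4\det J>-1$, then $E_\mp GE_\mp^{-1}\to1$, and the factor $E_\mp G$ can be replaced simply by $R^{-J}$.

The loops $M_\mp$ are smooth. Indeed, $F_-(w-R;w)$ is smooth in $w$ for fixed $R>t$. On the remaining interval $t\le x\le R$, the substitution $x=t\cosh\sigma$ gives
\begin{equation}
L_\theta\,d\theta=-t\,\big(j_t+e^{-\sigma}j_\theta\big)(t,w-t\cosh\sigma)\,d\sigma ,
\end{equation}
which is smooth in $(\sigma,w)$. For $M_+$ one uses $x=-t\cosh\sigma$.

In the resonant case we remove the freedom (\ref{amb}) by requiring
\begin{equation}
\tr\big(\nu\langle M_-\rangle\big)=0\qquad\text{for all }\nu\in\nil .
\label{norm}
\end{equation}
If $\nu_0$ spans $\nil$, then (\ref{amb}) with $\nu=r\nu_0$ adds $r\,\tr(\nu_0\langle M_-\rangle\nu_0^T)$ to $\tr(\nu_0\langle M_-\rangle)$. The coefficient of $r$ is positive, so exactly one Jost pair satisfies (\ref{norm}). With this correction applied to (\ref{explicit}), \emph{$J$, $N$, $M_-$ and $M_+$ are well defined functionals of the Cauchy data, and they are constants of motion.}

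They obey one further relation. From $F_-=TF_+$ we get
\begin{equation}
M_-=TM_+T^\dagger .
\label{TMT}
\end{equation}
Thus, if $h_+$ is a holomorphic factor of $M_+$, then $Th_+$ is one of $M_-$. Evaluating at $q=0$ and using fact (a), we find the \emph{matching condition}
\begin{equation}
\Sigma[M_-]=T_\infty\,\Sigma[M_+]\,T_\infty^\dagger .
\label{match}
\end{equation}
It consists of three real equations.

As an illustration, take $Q=0$ and expand in Hankel functions,
\begin{equation}
P=P_0+v_0\log t+\sum_{n\ge1}\Big[\big(b_n^-H_0^{(1)}(nt)+b_n^+H_0^{(2)}(nt)\big)e^{in\theta}+{\rm c.c.}\Big].
\end{equation}
All matrices are now diagonal. Using $\int_0^\infty e^{-iz\cosh\sigma}d\sigma=-\frac{i\pi}2H_0^{(2)}(z)$ and the Wronskian of the Hankel functions, (\ref{explicit}) becomes
\begin{equation}
\log(M_\mp)_{11}=P_0+v_0\log2+2\sum_{n\ge1}\big(b_n^\mp e^{inw}+{\rm c.c.}\big).
\end{equation}
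So the two loops generalize the amplitudes of the left and right moving waves used in \cite{berger,torre}. In this example $T$ depends only on $v_0$ and the differences $b_n^--b_n^+$. The transition matrix across the whole line is therefore not enough to determine the solution.

\section{Completeness and independence}

Call $(J,N,M_-,M_+)$ \emph{admissible} if $(J,N)$ is a label, $M_\mp$ are smooth loops in $\HH$, and (\ref{norm}) and (\ref{match}) hold. We show in Sec.~IV.A that an admissible set comes from at most one solution, and in Sec.~IV.B that it comes from at least one. The global constraint is treated in Sec.~IV.C.

\subsection{The charges determine the solution}

Given an admissible set, factor $M_\mp=h_\mp h_\mp^\dagger$ as in Sec.~II.C. By (\ref{match}), the constant matrix $u=(h_-^{-1}T_\infty h_+)|_{q=0}$ is unitary. Hence
\begin{equation}
T=h_-\,u\,h_+^{-1}
\label{T}
\end{equation}
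is smooth on $D$, is holomorphic inside, equals $T_\infty$ at $q=0$, and satisfies (\ref{TMT}). By (a), no other continuous $SL(2,\CC)$-valued function has the last three properties. So if the set comes from a solution, (\ref{T}) is the matrix in (J3).

Now fix a point $(t,\theta)$ and let $I=[\theta-t,\theta+t]$. Consider the following problem, which refers only to the charges.

\emph{Problem R.} Find $g\in\HH$ and real $SL(2,\CC)$-valued functions $F_\mp(w)$, holomorphic on $\Omega_\mp$ and continuous on $\im w\ge0$, which satisfy (J2) and
\begin{equation}
F_-=TF_+\quad(\im w>0),\qquad F_-\,g\,F_-^\dagger=M_-\quad(w\in I).
\label{R}
\end{equation}

If the charges come from a solution, then $g(t,\theta)$ and the normalized Jost pair solve Problem R. So it suffices to show that the problem has at most one solution. Given two, write $g=VV^T$ and $\tilde g=\tilde V\tilde V^T$, and set
\begin{equation}
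Y=V^{-1}F_-^{-1}\tilde F_-\tilde V=V^{-1}F_+^{-1}\tilde F_+\tilde V .
\end{equation}
The two expressions agree off the real axis, so $Y$ is holomorphic on $\Omega_-\cup\Omega_+=\CC\setminus I$. By (J2) it tends to $V^{-1}\tilde V$ at infinity. By (\ref{R}) and reality, it is unitary on both sides of $I$.

The map
\begin{equation}
w=\theta+\frac t2\Big(\zeta+\frac1\zeta\Big)
\label{zeta}
\end{equation}
identifies the sphere slit along $I$ with the disc $|\zeta|\le1$, with $w=\infty$ at $\zeta=0$. By (a), $Y$ is a constant unitary matrix. Hence $V^{-1}\tilde V$ is orthogonal, so that $\tilde g=g$ and $\tilde F_\mp=F_\mp$.

\subsection{Every admissible set occurs}

We proceed in two steps. First we solve Problem R, with smooth dependence on $(t,\theta)$. Then we show that its solution obeys the linear system.

Fix $(t_0,\theta_0)$, and put $y=w-\theta_0$ and $\delta=t_0/2$. We consider points $(t,\theta)$ so close to $(t_0,\theta_0)$ that $[\theta_0-\delta,\theta_0+\delta]$ lies in the interior of $I$. Since $T-T_\infty=O(q)$, the matrix
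\begin{equation}
\Gamma=E_-(y)^{-1}\,T\,E_+(y)=E_-(y)^{-1}\,TT_\infty^{-1}\,E_-(y)
\end{equation}
tends to $1$ exponentially, with all derivatives, as $y\to\infty$ in any closed subsector of the open upper half plane.

Let $\kappa$ be a smooth function of $\re y$, equal to $1$ for $\re y\le-\delta/2$ and to $0$ for $\re y\ge\delta/2$. Choose a smooth $SL(2,\CC)$-valued function $\Theta$ on $\im w\ge0$, independent of $(t,\theta)$, with
\begin{equation}
\Theta=\begin{cases}
E_-(y),&\re y\ge\delta,\\
T\,E_+(y),&\re y\le-\delta,\\
E_-(y)\exp(\kappa\log\Gamma),&|\re y|\le\delta,\ \ \im y\text{ large}.
\end{cases}
\end{equation}
These prescriptions fit together smoothly. They leave open a rectangle whose bottom side is free, so there is no obstruction to filling it in. Extend $\Theta$ and $T$ to $\im w<0$ by reality.

The form $\alpha=\Theta^{-1}\bar\p\Theta$, computed off the real axis, is supported in $|\re y|\le\delta$ and decays exponentially with all derivatives. Under (\ref{zeta}) it therefore becomes a smooth form on $|\zeta|\le1$, depending smoothly on $(t,\theta)$.

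On the circle $|\zeta|=1$, which corresponds to the two sides of $I$, put
\begin{equation}
H=\Theta^{-1}M_-(\Theta^\dagger)^{-1}.
\end{equation}
Smoothness needs checking only at the end points of $I$. Near the right end, $H=E_-^{-1}M_-(E_-^T)^{-1}$ on both sides. Near the left end, (\ref{TMT}) gives $H=E_+^{-1}M_+(E_+^T)^{-1}$ on both sides. In each case $H$ is a single smooth function of $w$. Hence it is smooth in $(\zeta,t,\theta)$.

Let $X(\zeta)$ be the solution of (\ref{dbar}) for this $\alpha$ and $H$, and define
\begin{equation}
g=X(0)X(0)^\dagger,\qquad \hat X=X\,X(0)^{-1},\qquad F_-=\Theta\hat X,\qquad F_+=T^{-1}F_- .
\label{recon}
\end{equation}
These do not depend on the unitary freedom in $X$. Since $\overline{X(\bar\zeta)}$ solves the same problem, $g$ lies in $\HH$ and $F_\mp$ are real.

By (\ref{dbar}), $F_\mp$ are holomorphic off the real axis and satisfy (\ref{R}). For $\pm\re y>\delta$ we have $F_\mp=E_\mp(y)\hat X$ with $\hat X$ holomorphic off $I$, so $F_\mp$ is holomorphic on all of $\Omega_\mp$. Property (J2) follows from the decay of $\Gamma-1$, from $\hat X=1+O(1/x)$, and from $E_\mp(y)=E_\mp(x)(1+O(1/x))$, which is a consequence of (\ref{B}). Thus (\ref{recon}) solves Problem R.

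By uniqueness, the local constructions agree on overlaps. They define a smooth $g$ on $t>0$. Uniqueness also shows that $g$ is periodic and that $F_\mp$ are shift invariant.

For the second step, introduce null coordinates $\xi=\theta+t$ and $\eta=\theta-t$. In these, (\ref{L}) reads
\begin{equation}
L_\xi=(\lambda-1)j_\xi,\qquad L_\eta=(\lambda^{-1}-1)j_\eta,\qquad
\lambda=\frac{x+t}S=\frac{1+\zeta}{1-\zeta}.
\end{equation}
Note that $\lambda$ is imaginary on $|\zeta|=1$ and equals $1$ at $\zeta=0$. At fixed $w$, (\ref{zeta}) gives
\begin{equation}
\p_\xi\zeta=\frac{\zeta\lambda}{2t},\qquad \p_\eta\zeta=-\frac{\zeta}{2t\lambda}.
\label{dzeta}
\end{equation}
Let $\hat L_\xi=F_\mp^{-1}\p_\xi F_\mp=\hat X^{-1}\p_\xi\hat X$, with derivatives taken at fixed $w$. The first expression shows that $\hat L_\xi$ is holomorphic for $0<|\zeta|<1$. The second, with (\ref{dzeta}) and $\hat X(0)=1$, shows that it is continuous on the closed disc except at $\zeta=1$, is $O(1/|1-\zeta|)$ there, and vanishes at $\zeta=0$.

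Differentiating $F_-gF_-^\dagger=M_-(w)$ gives $\hat L_\xi g+g\hat L_\xi^\dagger+\p_\xi g=0$ on the circle, away from $\zeta=1$. The matrix $L_\xi$ satisfies the same relation. Hence
\begin{equation}
\Delta=(\hat L_\xi-L_\xi)\,g
\end{equation}
is anti-Hermitian there. By Schwarz reflection it extends to the sphere, with at most a simple pole at $\zeta=1$. So $\Delta=\Delta_0+\lambda\Delta_1$, with $\Delta_0$ anti-Hermitian and $\Delta_1$ Hermitian. At $\zeta=0$ we get $\Delta_0+\Delta_1=0$, so both vanish.

Thus $\hat L_\xi=L_\xi$. The same argument, with the pole at $\zeta=-1$, applies to $\p_\eta$. Therefore $dF_\mp=F_\mp L$, and (\ref{flat}) shows that $g\in\mathcal S$.

At each time, $F_\mp$ is now a Jost pair for $g$ with label $(J,N)$. By Sec.~III.C, this label is the one computed from $g$. By (\ref{R}), (\ref{TMT}) and (\ref{norm}), the loops of $g$ are the prescribed ones. We have arrived at the main result.

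\medskip\noindent\textbf{Theorem.} \emph{The constants of motion $(J,N,M_-,M_+)$, given by (\ref{J}), (\ref{avg}), (\ref{explicit}) and (\ref{norm}), define a bijection from $\mathcal S$ onto the admissible sets. The inverse is (\ref{recon}). In particular, for non-resonant $J$, the solutions with Noether charge $J$ correspond one to one to the pairs of smooth loops in $\HH$ with}
\[
\Sigma[M_-]=e^{-i\pi J}\,\Sigma[M_+]\,e^{i\pi J^T}.
\]

The matching condition does not restrict the shapes of the loops. To see this, let $\epsilon=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. For $C\in SL(2,\RR)$ we have $\Sigma[CMC^T]=C\,\Sigma[M]\,C^T$ and $C\epsilon C^T=\epsilon$. Choosing $C$ to make the real part of $\Sigma$ a multiple of the identity, we can move any two loops by separate isometries of $\HH$ so that $\Sigma[M_\mp]=e^{i\beta_\mp\epsilon}$, with $\beta_\mp$ real. Then (\ref{match}) holds for the non-resonant charge
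\begin{equation}
J=\frac{\beta_+-\beta_-}{2\pi}\,\epsilon .
\label{ell}
\end{equation}
So, up to isometries, \emph{any two smooth loops are the charges of a solution.}

\subsection{The global constraint}

The rotated solution $g(t,\theta+a)$ has the same $J$ and $N$ as $g$, and has the loops $M_\mp(w+a)$. Hence a product of Fourier coefficients of entries of $M_\mp$ is rotation invariant whenever its mode numbers add up to zero. Such products, together with $J$ and $N$, are physical constants of motion.

Suppose that they all agree for two solutions. Invariant polynomials separate the orbits of a compact group in a finite dimensional real representation. So for each $n$, the set of rotations that match all Fourier coefficients up to order $n$ is non-empty. These sets are compact and nested, so one rotation matches all the coefficients. By the theorem, the two solutions differ by that rotation. Thus \emph{the physical constants of motion separate the gauge orbits on the constraint surface (\ref{glob}).}

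On that surface the shape of $M_-$ is still arbitrary. Indeed, for non-resonant $J$, the reflection $\theta\to-\theta$ replaces $F_\mp(\theta;w)$ by $F_\pm(-\theta;-w)$. It therefore fixes $J$ and replaces $M_\mp(w)$ by $M_\pm(-w)$. Take any loop with $\Sigma[M_-]=e^{i\beta\epsilon}$, and set $M_+(w)=M_-(-w)$. Then $\Sigma[M_+]=\overline{\Sigma[M_-]}=e^{-i\beta\epsilon}$, and (\ref{ell}) gives an admissible set. By the theorem, the corresponding solution is even in $\theta$. Hence it satisfies (\ref{glob}).

\section{Charges in involution}

One function of the charges can be computed on a finite interval, without renormalization. In Sec.~V.A we derive it and identify its meaning. In Sec.~V.B we show that it generates a commuting family.

\subsection{Asymptotic velocity}

For real $w$, define the constant of motion
\begin{equation}
\chi(w)=\tfrac12\tr\big(T\,\overline T^{\,-1}\big).
\end{equation}
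We have $T=F_-(w-t;w)\,U_0\,F_+(w+t;w)^{-1}$, where $U_0=U(w-t,w+t;w)$. The outer factors have real entries, so $\chi=\frac12\tr(U_0\overline U_0^{\,-1})$. This is real, since a matrix in $SL(2,\CC)$ has the same trace as its inverse.

In $U_0$ put $x=t\cos\varphi$ and $S=it\sin\varphi$, with $0\le\varphi\le\pi$. Then $L_\theta\,d\theta=-it(j_t+e^{-i\varphi}j_\theta)\,d\varphi$. The same expression on $\pi\le\varphi\le2\pi$ produces $\overline U_0^{\,-1}$. Hence, with $\varphi$ increasing from left to right in the ordered product,
\begin{equation}
\chi(w)=\frac12\tr\,\mathrm{Pexp}\int_0^{2\pi}(-it)\,\big(j_t+e^{-i\varphi}j_\theta\big)(t,w-t\cos\varphi)\,d\varphi .
\label{chi}
\end{equation}

Since $\chi$ is conserved, we may evaluate it as $t\to0$. We use the following theorem of Ringstr\"om \cite{ring}. For every $g\in\mathcal S$ and every real $w$ there is a number $v_\infty(w)\ge0$, the asymptotic velocity, such that as $t\to0$, uniformly on $|\theta-w|\le t$,
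\begin{equation}
|tP_t|\to v_\infty(w),\qquad tP_\theta,\ \ te^PQ_t,\ \ te^PQ_\theta\to0 .
\label{ringstrom}
\end{equation}
The trace in (\ref{chi}) is unchanged by the periodic gauge transformation $V(t,w-t\cos\varphi)$, with $V$ as in (\ref{V}). The integrand becomes
\[
-it\,V^{-1}(j_t+e^{-i\varphi}j_\theta)V+t\sin\varphi\;V^{-1}\p_\theta V ,
\]
where
\begin{equation}
V^{-1}jV=\frac12\begin{pmatrix}dP&e^PdQ\\ e^PdQ&-dP\end{pmatrix},\qquad
V^{-1}dV=\frac12\begin{pmatrix}dP&0\\ 2e^PdQ&-dP\end{pmatrix}.
\end{equation}
If $v_\infty(w)>0$, then $P_t$ has a fixed sign in the cone for small $t$. So in all cases (\ref{ringstrom}) shows that the integrand tends uniformly to one of $\pm\frac i2v_\infty\,{\rm diag}(1,-1)$. We conclude that
\begin{equation}
\cos\pi v_\infty(w)=\chi(w).
\label{vel}
\end{equation}

Thus a linear ordinary differential equation on any one slice gives the asymptotic velocity, up to the ambiguity $v\to\pm v+2n$. Wherever $v_\infty\le1$, it gives $v_\infty$ itself. Moreover, \emph{$\cos\pi v_\infty$ is smooth for every smooth solution}, although $v_\infty$ may be discontinuous. This agrees with the spikes of Rendall and Weaver \cite{rw}, at which the velocity jumps from a value $1-s$ to $1+s$.

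\subsection{Poisson brackets}

The canonical momenta are $\Pi_P=tP_t$ and $\Pi_Q=te^{2P}Q_t$. For smooth periodic $f$, let $\chi[f]=\int_0^{2\pi}f\chi\,dw$. Vary (\ref{chi}) and change the integration variable from $w$ to $\theta=w-t\cos\varphi$. The integrand of (\ref{chi}) contains the momenta without derivatives, and $P,Q$ with at most one. So the functional derivatives of $\chi[f]$ are sums of terms
\begin{equation}
\int_0^{2\pi}f^{(l)}(\theta+t\cos\varphi)\,c(\theta,\varphi)\,d\varphi ,
\label{fd}
\end{equation}
with $c$ smooth and periodic. Here $l=0$ for derivatives with respect to the momenta, and $l\le1$ for those with respect to $P$ and $Q$.

The Hamiltonian vector field of $\chi[f]$ is therefore smooth. On a fixed solution,
\begin{equation}
\mathcal B(f_1,f_2)=\{\chi[f_1],\chi[f_2]\}
\end{equation}
is a continuous antisymmetric bilinear form on $C^\infty(S^1)$. It does not depend on $t$, because the $\chi[f]$ are conserved and the linearized evolution preserves the symplectic form.

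Now (\ref{fd}) is supported within distance $t$ of the support of $f$. Taking $t$ small, we see that $\mathcal B$ vanishes when $f_1$ and $f_2$ have disjoint supports. Its kernel is thus supported on the diagonal, and so \cite{horm}
\begin{equation}
\mathcal B(f_1,f_2)=\sum_{l=0}^{l_0}d_l\big(f_1\,f_2^{(l)}\big)
\end{equation}
for finitely many distributions $d_l$.

Fix $t$, and take $f_1=fe^{inw}$ and $f_2=e^{-inw}$. Then $\mathcal B=\sum_l(-in)^ld_l(f)$. On the other hand, the phase $\cos\varphi$ has non-degenerate critical points. By stationary phase, (\ref{fd}) is $O(n^{l-1/2})$ for these test functions, uniformly in $\theta$. Each term of the bracket pairs a factor with $l=0$ and a factor with $l\le1$, so $\mathcal B=O(1)$ as $n\to\infty$. Hence $d_l=0$ for $l\ge1$. What remains is symmetric as well as antisymmetric, and therefore
\begin{equation}
\{\chi[f_1],\chi[f_2]\}=0 .
\label{inv}
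\end{equation}

Finally, consider the rotation invariant charges
\begin{equation}
I_m=\int_0^{2\pi}\chi(w)^m\,dw,\qquad m=1,2,\dots
\end{equation}
At any point of phase space, $dI_m$ equals $d\chi[f]$ with $f=m\chi^{m-1}$ held fixed. So the $I_m$ commute by (\ref{inv}).

To prove independence, take any smooth real function $v(\theta)=\sum v_ne^{in\theta}$ and the solution
\begin{equation}
Q=0,\qquad P=v_0\log t+\frac\pi2\sum_{n\ne0}v_n\,Y_0(|n|t)\,e^{in\theta},
\end{equation}
where $Y_0$ is now the Bessel function of the second kind. This solution satisfies (\ref{glob}), because the modes $n$ and $-n$ cancel. Also $tP_t\to v$ as $t\to0$, so $\chi=\cos\pi v$. On this family,
\[
\frac{\delta I_m}{\delta v}=-\pi m\,\cos^{m-1}(\pi v)\,\sin(\pi v).
\]
These functions are linearly independent whenever $v$ is not constant. Thus \emph{the $I_m$ are physical constants of motion which are in involution and are functionally independent on the constraint surface.}

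\section{Discussion}

The question raised in \cite{ah}, whether the two polarization $T^3$ model has a complete set of constants of motion, has an affirmative answer. The set consists of two loops in the hyperbolic plane, the Noether charge and, at resonance, the nilpotent matrix $N$. Each is computed on one time slice, by quadratures and a linear ordinary differential equation. Since the range is known exactly, there are no relations among them other than (\ref{norm}) and (\ref{match}). Compactness of space enters twice: it forces the renormalization (\ref{jost}), and it couples the two loops through the matching condition. Nothing is assumed about the singularity, so solutions with spikes are included. Results on the singularity are used only in Sec.~V.

Several questions remain. We have not computed the Poisson algebra of $M_\mp$, which would be the periodic counterpart of the algebra in \cite{ks} and a starting point for quantization. The commuting family $\chi$ is one function on the circle, whereas counting suggests two for a maximal family. We therefore do not claim Liouville integrability. By the theorem, the left side of (\ref{glob}) is a function of the charges, but we have not found this function in closed form. Nor have we decided whether the particular tower of \cite{ah} is independent. Finally, we have worked in the Gowdy gauge and with $T^3$ topology. It would be interesting to extend the loops off shell along the lines of \cite{nj}, and to treat the topologies $S^1\times S^2$ and $S^3$.

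\end{document}
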